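\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\pb}{p_{\mathrm b}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\btau}{\bm{\tau}}
\newcommand{\bsig}{\bm{\sigma}}

\begin{document}

\title{\bf Shrinking Toward an Anchor\\ Uniformly in the Number of Items}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The shrinkage partition distribution of Dahl, Warr and Jensen converges to its anchor partition as the shrinkage $\omega$ grows. Their theorem fixes the number $n$ of items and gives no rate. We prove that, for every infinitely exchangeable baseline, convergence in Rand distance is uniform over $n$ and over all anchors in the support of the baseline, and we give an explicit rate. For the Ewens and Ewens--Pitman baselines the worst-case expected distance has exact order $\log\omega/\omega^2$, and no baseline does better. Uniformity fails for the uniform and Jensen--Liu baselines, which need $\omega^2$ to grow faster than $\log n$. Exact equality with the anchor is more expensive. In the worst case it requires $\omega^2$ of order at least $n\log n$ under every baseline, and we find the sharp threshold for the Ewens--Pitman family.
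\end{abstract}

\section{Introduction}

A prior distribution for a partition often has to reflect a guess at that partition. Constructions for this purpose include the location-scale partition distribution of \citet{smith}, the centered partition process of \citet{cpp}, the informed partition model of \citet{informed}, and the shrinkage partition (SP) distribution of \citet{dwj}. Each has a parameter that expresses confidence in the guess. The meaning of such a parameter can change with the number $n$ of items. For example, \citet{cpp} observe that their penalty must be increased as $n$ grows.

The SP distribution tilts a baseline distribution toward an anchor partition $\bmu$ by an amount set by a shrinkage parameter $\omega$. Its basic property is anchor partition consistency \citep[Theorem~1]{dwj}: for fixed $n$ and $\bmu$, the random partition converges to $\bmu$ as $\omega\to\infty$. The proof shows that, in the limit, no item is misallocated. This does not describe the distribution at a given $\omega$ when $n$ is large. Misallocations then do occur, later items are attracted to the misallocated ones, and the errors might accumulate until the anchor is forgotten.

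We show that they do not accumulate, and we determine how much shrinkage is needed. First, for every infinitely exchangeable baseline, the consistency theorem holds in Rand distance uniformly in $n$ and $\bmu$, with an explicit rate. Second, this rate is optimal. It equals $\log\omega/\omega^2$ for the Ewens--Pitman family, which no baseline can improve, and each slower rate allowed by the bound is attained by some baseline. Third, both exchangeability and consistency across sample sizes are needed, as the other two baselines treated in detail by \citet{dwj} show. Fourth, the Rand distance cannot be replaced by the probability of missing the anchor, for which the correct scale is $\omega^2\asymp n\log n$.

We know of no earlier rate or uniform bound for the SP distribution. The closest quantitative result is an exact finite-$n$ expression for the expected Rand index in the different model of \citet[Proposition~2]{informed}. Our proof follows a free energy, made of a Binder-type loss and a relative entropy, as the items are allocated. It borrows three ideas. Entropy-perturbed potentials are Lyapunov functions for stochastic fictitious play \citep{hs}. Greedy allocation in random order can extend a good solution on a small sample to all items \citep{ms}. A data-dependent function can be controlled by encoding it with a few sample points, as in sample compression \citep{fw}. Here the number of clusters is unbounded and the baseline allocation rule changes with the history, so the required estimates are proved from the beginning.

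Section~\ref{sec:existing} recalls the SP distribution and its known limits. Section~\ref{sec:uniform} states the uniform bound and its optimality. Section~\ref{sec:effect} treats general baselines and exact recovery, and Section~\ref{sec:dependent} applies the results to dependent partitions. The free energy inequality is proved in Appendix~\ref{app:free} and the theorems in Appendix~\ref{app:proofs}.

\section{Existing Results for the SP Distribution}\label{sec:existing}

\subsection{Allocation Rule}

Let $\bmu=(\mu_1,\ldots,\mu_n)$ be the cluster labels of the anchor, with $n\ge2$. Items are allocated in the order given by a uniformly random permutation $\bsig$. As in the consistency theorem of \citet{dwj}, all items share one shrinkage $\omega>0$, and we write $\lambda=\omega^2$.

Suppose that $k$ items have been allocated to $q$ clusters. Let $n_c$ be the size of cluster $c$, let $n_{ac}$ count its members with anchor label $a$, and let $N_a=\sum_c n_{ac}$. For a new cluster, $n_c=n_{ac}=0$. Let $b_k(c)$ be the probability that the baseline $\pb$ assigns the next item to $c$. If that item has anchor label $a$, the SP distribution assigns it to $c$ with probability
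\begin{equation}\label{eq:rule}
P_a(c)\ \propto\ b_k(c)\exp\{\lambda(n_{ac}-\psi n_c)/k\},
\end{equation}
where $\psi\in\mathbb R$ is the grit parameter. Throughout, $\bpi$ denotes the resulting partition.

\subsection{Baseline Distributions}

A baseline is \emph{infinitely exchangeable} if its laws for $n=1,2,\ldots$ are the restrictions of one exchangeable random partition of $\mathbb N$. The main example is the Ewens--Pitman distribution, with $0\le\delta<1$ and $\alpha>-\delta$. It gives weight $n_c-\delta$ to an existing cluster and $\alpha+\delta q$ to a new one. The case $\delta=0$ is the Ewens distribution.

The uniform partition (UP) distribution is exchangeable for each $n$ but is not consistent under restriction. The Jensen--Liu partition (JLP) distribution \citep{jl} gives weight $1$ to each existing cluster and $\alpha>0$ to a new one. It is consistent under deletion of the last item but is not exchangeable.

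Our bounds involve the baseline through one sequence. For $m\ge2$, let $\beta_m$ be the smallest positive value of $b_k(c)$ over $1\le k<m$, all histories of positive baseline probability, and all $c$. Put
\[
\gamma_m=\log(m/\beta_m).
\]
For an infinitely exchangeable baseline, $\gamma_m$ is finite for every $m$ and does not depend on $n$.

\subsection{Limits for a Fixed Number of Items}

For $\psi\notin\{0,1\}$, define the \emph{target} $\btau$ to be the anchor $\bmu$ if $0<\psi<1$, the one-cluster partition if $\psi<0$, and the partition into singletons if $\psi>1$. Parts b)--d) of Theorem~1 of \citet{dwj} say that $\Pr(\bpi=\btau)\to1$ as $\omega\to\infty$, with $n$ and $\bmu$ fixed. The condition $\pb(\btau)>0$ is necessary for this, since \eqref{eq:rule} gives no mass to an allocation that the baseline excludes.

The Rand distance $d(\bpi,\btau)$ is one minus the Rand index, that is, the fraction of pairs of items that are together in exactly one of the two partitions. Since
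\[
\E\, d(\bpi,\btau)\le\Pr(\bpi\ne\btau)\le\tbinom n2\,\E\, d(\bpi,\btau),
\]
their theorem is equivalent to $\E\,d(\bpi,\btau)\to0$. For $0<\psi<1$, this form is their Theorem~3c).

\section{Uniform Anchor Consistency}\label{sec:uniform}

\subsection{A Bound for Every Number of Items}

Our main result makes all three limits uniform.

\begin{theorem}\label{thm:main}
Let $\psi\notin\{0,1\}$. There is a constant $C_\psi$, depending only on $\psi$, such that for every infinitely exchangeable baseline, every $n\ge2$, every anchor with $\pb(\btau)>0$ and every $\omega>0$,
\[
\E\,d(\bpi,\btau)\ \le\ C_\psi\,\inf_{m\ge2}\left(\frac1m+\frac{\gamma_m}{\omega^2}\right).
\]
In particular, for every such baseline,
\[
\lim_{\omega\to\infty}\ \sup_{n\ge2}\ \max_{\bmu:\,\pb(\btau)>0}\ \E\,d(\bpi,\btau)=0 .
\]
\end{theorem}

The bound uses the baseline allocation probabilities of the first $m$ items only. If the shrinkage is strong enough to allocate $m$ items correctly, then the expected fraction of wrong pairs stays $O(1/m)$ however many items follow, and however small the later baseline probabilities become.

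\subsection{Optimality of the Rate}

For $0<\psi<1$ and a given baseline, write $R_n(\omega)=\max_{\bmu}\E\,d(\bpi,\bmu)$, where the maximum is over all anchors on $n$ items.

\begin{theorem}\label{thm:lower}
Let $0<\psi<1$.
\begin{enumerate}[a)]
\item For every baseline, exchangeable or not, every $\omega>1$ and every $n\ge10\,\omega^2/\log\omega$,
\[
R_n(\omega)\ge\frac{\log\omega}{14\,\omega^2}.
\]
\item Let $(h_m)_{m\ge2}$ be nondecreasing with $h_m\ge\log m$. There is an infinitely exchangeable baseline of full support with $h_m\le\gamma_m\le10h_m$ for all $m$ such that, for all $\omega>0$,
\[
\sup_nR_n(\omega)\ge\frac19\min\left\{1,\ \inf_{m\ge2}\left(\frac1m+\frac{h_m}{\omega^2}\right)\right\}.
\]
\end{enumerate}
\end{theorem}

The sequence $\gamma_m$ is always nondecreasing and at least $\log m$. Part b) therefore shows that Theorem~\ref{thm:main} is sharp, up to a constant, at every possible order of growth of $\gamma_m$. Part a) shows that every infinitely exchangeable baseline with full support and $\gamma_m=O(\log m)$ has the best possible rate. For the Ewens--Pitman distribution, $\beta_m\ge\min(1-\delta,\alpha+\delta)/(m+\alpha)$, and taking $m=\lceil\omega^2\rceil$ gives the following.

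\begin{corollary}\label{cor:ep}
For an Ewens--Pitman baseline and $0<\psi<1$, there is $C=C(\psi,\alpha,\delta)$ such that, for all $\omega\ge2$,
\[
\frac{\log\omega}{14\,\omega^2}\ \le\ \sup_nR_n(\omega)\ \le\ C\,\frac{\log\omega}{\omega^2}.
\]
\end{corollary}

\section{Effect of the Baseline and of the Distance}\label{sec:effect}

\subsection{General Baselines}

Without infinite exchangeability there is still a bound, but it may depend on $n$. In part a) below, the baseline may depend on $n$, on the order and on the identities of the items.

\begin{theorem}\label{thm:general}
\leavevmode
\begin{enumerate}[a)]
\item Let $\psi\notin\{0,1\}$ and suppose that all baseline allocation probabilities are positive. Then $\E\,d(\bpi,\btau)\le C_\psi\gamma_n/\omega^2$ for every anchor, where $C_\psi$ depends only on $\psi$.
\item Let $0<\psi<1$ and let the baseline be the UP or the JLP distribution. There are positive constants $c,C,n_0$, depending only on $\psi$ and (for the JLP) on $\alpha$, such that for $n\ge n_0$ and $0<\omega^2\le(n\log n)/80$,
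\[
c\min\left(1,\frac{\log n}{\omega^2}\right)\le R_n(\omega)\le C\min\left(1,\frac{\log n}{\omega^2}\right).
\]
\end{enumerate}
\end{theorem}

For these two baselines, $\sup_nR_n(\omega)\ge c$ at every $\omega$. Hence neither exchangeability nor consistency across sample sizes is enough by itself in Theorem~\ref{thm:main}.

\subsection{Exact Recovery of the Anchor}

No baseline makes $\Pr(\bpi=\bmu)$ converge to one uniformly in $n$ and $\bmu$.

\begin{theorem}\label{thm:exact}
Let $0<\psi<1$ and $n\to\infty$.
\begin{enumerate}[a)]
\item For every sequence of baselines, $\omega^2=o(n\log n)$ implies $\min_{\bmu}\Pr(\bpi=\bmu)\to0$.
\item For an Ewens--Pitman baseline, let $\omega^2=\kappa\, n\log n$ with $\kappa>0$ fixed, and put
\[
\kappa^*=\begin{cases}\max\{2/\psi,\ 1/(1-\psi)\}&\text{if }\delta=0,\\ \max\{1/\psi,\ 2/(1-\psi)\}&\text{if }\delta>0.\end{cases}
\]
Then $\min_{\bmu}\Pr(\bpi=\bmu)$ tends to $1$ if $\kappa>\kappa^*$ and to $0$ if $\kappa<\kappa^*$.
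\end{enumerate}
\end{theorem}

The smallest threshold is $\kappa^*=3$. It is reached at grit $2/3$ for the Ewens distribution and at grit $1/3$ for any positive discount.

\section{Dependent Random Partitions}\label{sec:dependent}

\citet{dwj} use the SP distribution to link partitions $\bpi_1,\ldots,\bpi_T$. In their hierarchical model the partitions share a random anchor, and in their temporal model $\bpi_{t-1}$ is the anchor of $\bpi_t$. Our bounds apply to these random anchors because they are uniform in the anchor. Take an Ewens--Pitman baseline, $0<\psi<1$ and $\omega\ge2$. Since $d$ is a metric, Corollary~\ref{cor:ep} gives
\[
\E\,d(\bpi_s,\bpi_t)\le 2C\,\frac{\log\omega}{\omega^2}
\qquad\text{and}\qquad
\E\,d(\bpi_s,\bpi_t)\le C\,|t-s|\,\frac{\log\omega}{\omega^2}
\]
in the hierarchical and temporal models, respectively. One value of $\omega$ thus guarantees a given level of agreement between the partitions for every number of items.

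\section{Discussion}

With an infinitely exchangeable baseline, the shrinkage needed to guarantee a given expected Rand index does not grow with $n$. In the worst case it grows like $\sqrt{\log n}$ for the UP and JLP baselines, while exact recovery under an Ewens--Pitman baseline needs $\omega$ of order $\sqrt{n\log n}$.

Some questions remain. We have not found the leading constant in Corollary~\ref{cor:ep}. When $\gamma_m$ grows faster than $\log m$, Theorem~\ref{thm:lower} shows that the upper bound is attained by some baseline with that growth, and we do not claim this for all of them. Finally, we have not treated item-specific shrinkages.

\appendix

\section{A Free Energy Inequality}\label{app:free}

In the appendices, $C$ is a constant that depends only on $\psi$ and may change from line to line. We put $g=\min(|\psi|,|1-\psi|)$ and $W=1+|\psi|$.

\subsection{Loss and Relative Entropy}\label{app:setup}

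Let $a_i=\mu_{\sigma_i}$ and $c_i=\pi_{\sigma_i}$ be the anchor label and the cluster of the $i$th item allocated. Let $p_a$ be the fraction of all $n$ items that have label $a$. With $w(a,a')=\I\{a=a'\}-\psi$, define the pair loss
\[
e(a,c;a',c')=w(a,a')^+-w(a,a')\,\I\{c=c'\}.
\]
Two distinct items are together in $\btau$ exactly when $w>0$. Their pair loss is therefore $0$ if they are related as in $\btau$, and $|w|\in[g,W]$ otherwise. After $k$ allocations, put
\[
\ell_k(a,c)=\frac1k\sum_{j\le k}e(a,c;a_j,c_j),\qquad
\phi_k(a)=-\frac1\lambda\log\sum_cb_k(c)\exp\{-\lambda\ell_k(a,c)\}.
\]
Both take values in $[0,W]$. The quantity $\ell_k(a,c)+(n_{ac}-\psi n_c)/k$ does not depend on $c$, so \eqref{eq:rule} reads
\begin{equation}\label{eq:gibbs}
P_a(c)=b_k(c)\exp\{\lambda(\phi_k(a)-\ell_k(a,c))\}.
\end{equation}

For the rest of Appendix~\ref{app:free}, the baseline is infinitely exchangeable. Let $\mathrm{KL}_k(\bsig)$ be the relative entropy of the SP law of the partition of the first $k$ items, given $\bsig$, with respect to its baseline law. For $k\ge2$, define the nonnegative quantities
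\[
L_k=\binom k2^{-1}\E\sum_{i<j\le k}e(a_i,c_i;a_j,c_j),\qquad
D_k=\frac{\E\,\mathrm{KL}_k(\bsig)}{\lambda k},\qquad F_k=L_k+2D_k .
\]
We call $F_k$ the free energy. Note that $g\,\E\,d(\bpi,\btau)\le L_n\le F_n$.

\begin{proposition}\label{prop:free}
For $2\le m\le n$,
\[
F_n\le C\left(F_m+\frac1m+\frac{\log m}{\lambda}\right).
\]
\end{proposition}

The proof begins with an identity. Let $u_k=\E\,\ell_k(a_{k+1},c_{k+1})$ and $f_k=\E\,\phi_k(a_{k+1})$. Counting pairs gives $(k+1)L_{k+1}=(k-1)L_k+2u_k$. The chain rule and \eqref{eq:gibbs} give $(k+1)D_{k+1}=kD_k+f_k-u_k$. Hence $u_k$ cancels from the free energy:
\begin{equation}\label{eq:step}
F_{k+1}-F_k=\frac2{k+1}\,(f_k-L_k-D_k).
\end{equation}
We bound $f_k$ through the two averages
\[
\hat f_k=\E\,\frac1k\sum_{i\le k}\phi_k(a_i),\qquad \bar f_k=\E\sum_ap_a\phi_k(a).
\]

\subsection{The Items Already Allocated}

\begin{lemma}\label{lem:in}
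For $2\le k<n$ and real $t\ge2$,
\[
\left(1-\frac2t\right)\hat f_k\le L_k+D_k+\frac{3Wt}k+\frac{6\log k}{t\lambda}.
\]
\end{lemma}

\begin{proof}
By the representation theorem of \citet{kingman}, the baseline is the law of the partition formed by ties in a sequence $\theta_1,\theta_2,\ldots$ that is i.i.d.\ from $G$, given a random probability measure $G$ on $[0,1]$. Let $Q$ be the law of $(G,\theta_1,\ldots,\theta_k)$.

Fix $\bsig$. Define a second law $P$ by drawing the partition of the first $k$ items from the SP distribution, and then drawing $(G,\theta_1,\ldots,\theta_k)$ from $Q$ conditionally on that partition. Then $\mathrm{KL}(P\,\|\,Q)=\mathrm{KL}_k(\bsig)$.

For $x\in[0,1]$, let $c(x)$ be the cluster whose items have $\theta_i=x$, or the new cluster if there is none. Put
\[
\phi^G(a)=-\frac1\lambda\log\int\exp\{-\lambda\ell_k(a,c(x))\}\,G(dx)\ \ge0 .
\]
Given the partition, the expected $G$-mass of $\{x:c(x)=c\}$ is $b_k(c)$, under both $Q$ and $P$. So $\exp\{-\lambda\phi^G(a)\}$ has conditional expectation $\exp\{-\lambda\phi_k(a)\}$, and Jensen's inequality yields
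\begin{equation}\label{eq:jensen}
\E_P\,\phi_k(a)\le\E_P\,\phi^G(a).
\end{equation}
With $s(a,x)=(n_{a\,c(x)}-\psi n_{c(x)})/k$, we also have
\begin{equation}\label{eq:score}
\phi^G(a_i)-\ell_k(a_i,c_i)=s(a_i,\theta_i)-\frac1\lambda\log\int\exp\{\lambda s(a_i,x)\}\,G(dx).
\end{equation}

We now encode an approximation of $s$. A \emph{record} is a pair $z=(z_1,z_2)$ of subsets of $\{1,\ldots,k\}^2$, each with at most $k/t$ elements. There are at most $(k^2+1)^{2k/t}\le k^{6k/t}$ records. Let $S_z$ be the set of first coordinates that occur in $z$, and define
\begin{align*}
s_z(a,x)&=\frac1k\sum_{(i,v)\in z_1}v\,\I\{a_i=a,\ \theta_i=x\}-\frac\psi k\sum_{(i,v)\in z_2}v\,\I\{\theta_i=x\},\\
Y_z&=\sum_{i\le k,\ i\notin S_z}\left[\lambda s_z(a_i,\theta_i)-\log\int\exp\{\lambda s_z(a_i,x)\}\,G(dx)\right].
\end{align*}
For fixed $z$, the function $s_z$ is determined by $(\theta_i)_{i\in S_z}$. Given these and $G$, the other $\theta_i$ are i.i.d.\ from $G$ under $Q$, so $\E_Q\exp(Y_z)=1$. Summing over $z$, any random record $Z$ satisfies $\E_Q\exp(Y_Z)\le k^{6k/t}$. The entropy inequality $\E_PY\le\mathrm{KL}(P\,\|\,Q)+\log\E_Q\exp(Y)$ then gives
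\begin{equation}\label{eq:dv}
\E_PY_Z\le\mathrm{KL}_k(\bsig)+\frac{6k\log k}t .
\end{equation}

A \emph{cell} is the set of allocated items with a given anchor label in a given cluster. From each cell of size at least $t$, choose its first index, and list the pairs (index, size) in $Z_1$. From each cluster of size at least $t$, choose the first index that minimizes $\phi^G(a_i)$ in the cluster, and list the pairs (index, size) in $Z_2$.

Then $s_Z$ is obtained from $s$ by replacing counts below $t$ with zero, so $|s_Z-s|\le Wt/k$ everywhere. At each chosen index, $\phi^G(a_i)$ is at most $1/t$ times its sum over the corresponding cell or cluster. Hence $\sum_{i\in S_Z}\phi^G(a_i)\le(2/t)\sum_{i\le k}\phi^G(a_i)$. Using \eqref{eq:score} and $\ell_k\ge0$, we obtain
\[
\frac{Y_Z}\lambda\ge\left(1-\frac2t\right)\sum_{i\le k}\phi^G(a_i)-\sum_{i\le k}\ell_k(a_i,c_i)-2Wt .
\]
Take expectations under $P$ and then over $\bsig$. Separating the diagonal terms shows that $\E\sum_{i\le k}\ell_k(a_i,c_i)\le kL_k+W$. The lemma follows from \eqref{eq:jensen} and \eqref{eq:dv} after division by $k$.
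\end{proof}

\subsection{The Next Item}

\begin{lemma}\label{lem:out}
For $2\le k<n$,
\[
\bar f_k\le\hat f_k+C\sqrt{\frac{\bar f_k}k}+\frac Ck,\qquad
f_k\le\bar f_k+C\sqrt{\frac{\bar f_k}{n-k}}+\frac Ck .
\]
\end{lemma}

\begin{proof}
Write $\phi=\phi_k$, $\Delta_a=N_a/k-p_a$ and $v=(n-k)/\{k(n-1)\}$. For a set $A$ of labels, let $p(A)$ and $\Delta(A)$ be the sums of $p_a$ and $\Delta_a$ over $A$. If $A$ is nonrandom, the hypergeometric variance formula gives $\E\,\Delta(A)^2\le v\,p(A)$. In particular, $X=\sum_a\Delta_a^2$ satisfies $\E X\le v$.

Given the first $k$ items and their partition, the next label is $a$ with probability $p_a-k\Delta_a/(n-k)$. Thus, with $T=\sum_a\Delta_a\phi(a)$,
\[
\hat f_k-\bar f_k=\E T,\qquad f_k-\bar f_k=-\frac k{n-k}\,\E T .
\]
We have $v\le1/k$, $k\sqrt v/(n-k)\le(n-k)^{-1/2}$ and $kv/(n-k)\le1/k$. It therefore suffices to prove
\begin{equation}\label{eq:T}
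\E|T|\le v+\sqrt{(4+W)\,v\,(\bar f_k+v)} .
\end{equation}

Let $\phi_*\in[0,W]$ be the value of $\phi$ at a label that does not occur in $\bmu$. The pair loss is $1$-Lipschitz in $w$, so $|\phi(a)-\phi_*|\le N_a/k$. Let $\phi'(a)\ge0$ be the point of $[\phi_*-2p_a,\phi_*+2p_a]$ nearest to $\phi(a)$. Then $|\phi(a)-\phi'(a)|\le(\Delta_a-p_a)^+$, whence
\begin{equation}\label{eq:clip}
\Big|T-\sum_a\Delta_a\phi'(a)\Big|\le X,\qquad \sum_ap_a\phi'(a)\le\sum_ap_a\phi(a)+X .
\end{equation}
Write $\phi'(a)=\chi_a+\eta_a$ with $\chi_a=(\phi_*-2p_a)^+$. Then $0\le\eta_a\le4p_a$, and the Cauchy--Schwarz inequality gives
\[
\Big(\sum_a\Delta_a\eta_a\Big)^2\le4X\sum_ap_a\eta_a .
\]
For the other part, use the nonrandom sets $A_u=\{a:2p_a<u\}$. Put $X'=\int_0^W\Delta(A_u)^2/p(A_u)\,du$, with $0/0=0$, so that $\E X'\le Wv$. Since $\chi_a=\int_0^{\phi_*}\I\{a\in A_u\}\,du$,
\[
\Big(\sum_a\Delta_a\chi_a\Big)^2=\Big(\int_0^{\phi_*}\Delta(A_u)\,du\Big)^2\le X'\int_0^{\phi_*}p(A_u)\,du=X'\sum_ap_a\chi_a .
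\]
Together with \eqref{eq:clip}, these bounds give
\[
|T|\le X+\Big\{(4X+X')\Big(\sum_ap_a\phi(a)+X\Big)\Big\}^{1/2}.
\]
Taking expectations and applying Cauchy--Schwarz once more proves \eqref{eq:T}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:free}}

For $m\le k<n$, put
\[
\varepsilon_k=\sqrt{\frac mk}\le1,\qquad \varepsilon_k'=\sqrt{\frac m{n-k}},\qquad H_k=F_k+\frac1m+\frac{\log k}\lambda .
\]
Apply Lemma~\ref{lem:in} with $t=4/\varepsilon_k$. Then $t/k=4\varepsilon_k/m$ and $(1-2/t)^{-1}\le1+\varepsilon_k$, so
\[
\hat f_k\le L_k+D_k+C\varepsilon_kH_k .
\]
In the first bound of Lemma~\ref{lem:out}, use $1/k\le\varepsilon_k/m$ and
\[
C\sqrt{\bar f_k/k}=C\varepsilon_k\sqrt{\bar f_k/m}\le\tfrac12\varepsilon_k\bar f_k+\tfrac12C^2\varepsilon_k/m .
\]
Rearranging gives $\bar f_k\le L_k+D_k+C\varepsilon_kH_k$, and in particular $\bar f_k\le CH_k$. Hence $\{\bar f_k/(n-k)\}^{1/2}=\varepsilon_k'(\bar f_k/m)^{1/2}\le C\varepsilon_k'H_k$. The second bound of Lemma~\ref{lem:out} and \eqref{eq:step} now give
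\begin{equation}\label{eq:rec}
F_{k+1}\le F_k+\zeta_k\left(F_k+\frac1m+\frac{\log k}\lambda\right),\qquad \zeta_k=\frac{C(\varepsilon_k+\varepsilon_k')}k .
\end{equation}

We claim that $\sum_{k=m}^{n-1}\zeta_k\{1+\log(k/m)\}\le C$. For the terms in $\varepsilon_k$, compare with $\int_1^\infty x^{-3/2}(1+\log x)\,dx$. For $k\le n/2$ we have $\varepsilon_k'\le\varepsilon_k$. The terms in $\varepsilon_k'$ with $k>n/2$ sum to at most $C\sqrt{m/n}\,\{1+\log(n/m)\}\le C$. This proves the claim. Iterating \eqref{eq:rec},
\[
F_n\le\exp\Big(\sum_k\zeta_k\Big)\left\{F_m+\sum_k\zeta_k\left(\frac1m+\frac{\log k}\lambda\right)\right\}\le C\left(F_m+\frac1m+\frac{\log m}\lambda\right),
\]
as required. \qed

\section{Proofs of the Theorems}\label{app:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $m\ge2$ and let $r=\min\{m,\lfloor g\lambda/(2\gamma_m)\rfloor\}$. If $r<2$, then $\gamma_m/\lambda>g/4$ and the bound is trivial. Otherwise $1/r\le1/m+4\gamma_m/(g\lambda)$.

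Suppose that the first $k<\min(r,n)$ items are partitioned as in $\btau$. The allocation that continues to agree with $\btau$ has $\ell_k=0$. Its baseline probability is positive, because $\pb(\btau)>0$, and hence is at least $\beta_m$. Every other allocation has $\ell_k\ge g/k$. By \eqref{eq:gibbs}, the next allocation is wrong with probability at most $\beta_m^{-1}\exp(-g\lambda/r)$. So the first $\min(r,n)$ items fail to agree with $\btau$ with probability at most
\[
(m/\beta_m)\exp(-2\gamma_m)=\exp(-\gamma_m)\le1/m .
\]
If $n\le r$, this proves the bound. If $n>r$, it gives $L_r\le W/m$. Every partition of $r$ items in the support of the baseline has probability at least $\beta_m^{\,r}$, so $D_r\le\gamma_m/\lambda$. Since $\log r\le\gamma_m$, Proposition~\ref{prop:free}, started at $r$, yields
\[
g\,\E\,d(\bpi,\btau)\le F_n\le C\left(\frac1m+\frac{\gamma_m}\lambda\right).
\]
The uniform limit follows by letting first $\omega$ and then $m$ tend to infinity. \qed

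\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}

For \textbf{part a)}, draw the anchor labels independently and uniformly from $\{1,\ldots,K\}$. The average of $\E\,d(\bpi,\bmu)$ over this anchor is a lower bound for $R_n(\omega)$. Condition on $\bsig$, the first $k$ labels and the first $k$ allocations. The next label is still uniform.

Call a label \emph{light} if $N_a\le4k/K$. At least $3K/4$ labels are light. For $k\ge K$ we have, unconditionally, $\E N_{a_1}\le1+k/K\le2k/K$. Markov's inequality gives
\begin{equation}\label{eq:light}
\E\sum_{a\text{ light}}N_a=k\Pr(N_{a_1}\le4k/K)\ge k/2 .
\end{equation}

Let $P_*(c)\propto b_k(c)\exp(-\lambda\psi n_c/k)$ and $\Gamma=\exp(4\lambda/K)$. By \eqref{eq:rule},
\begin{equation}\label{eq:tilt}
\exp(-\lambda N_a/k)\,P_*(c)\le P_a(c)\le\exp(\lambda N_a/k)\,P_*(c),
\end{equation}
so $P_a$ is within a factor $\Gamma$ of $P_*$ when $a$ is light. An item with label $a$ that joins $c$ creates $N_a+n_c-2n_{ac}\ge0$ wrong pairs. With $U=\sum_cP_*(c)n_c$, the conditional expectation of this number is at least
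\[
\frac1K\sum_{a\text{ light}}\sum_cP_a(c)(N_a+n_c-2n_{ac})
\ge\frac1K\Big(\sum_{a\text{ light}}N_a+\frac{3K}{4\Gamma}\,U-2\Gamma U\Big).
\]

Take $K=\lceil9\lambda/\log\lambda\rceil$, so that $K\le10\lambda/\log\lambda\le n/2$. From $\log x\le x/\exp(1)$ with $x=\lambda^{1/9}$, we get $\log\lambda\le\frac{27}8\lambda^{1/9}$. Therefore $\Gamma^2\le\lambda^{8/9}\le3K/8$, and the two terms in $U$ have a nonnegative sum. By \eqref{eq:light},
\[
R_n(\omega)\ge\binom n2^{-1}\sum_{k=K}^{n-1}\frac k{2K}\ge\frac3{8K}\ge\frac{\log\omega}{14\,\omega^2}.
\]

For \textbf{part b)}, we use a mixture of finite mixtures \citep[see][]{mh}. Let $J$ be a positive random integer with $\Pr(J=j+1)/\Pr(J=j)=r_j$, where $r_j=\exp(-5h_{j+1})$. Given $J$, sample the items from $J$ components with Dirichlet$(1,\ldots,1)$ weights.

Given $J=j$, an existing cluster is chosen with probability $(n_c+1)/(j+k)$ and a new one with probability $(j-q)/(j+k)$. Thus, given a partition of $k$ items into $q$ clusters, $J\ge q$ and the posterior odds of $j+1$ against $j\ge q$ are
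\[
r_j\,\frac{j+1}{j+1-q}\,\frac j{j+k}\le(j+1)r_j\le(j+1)^{-4}\le\frac1{16}.
\]
So $J=q$ has posterior probability at least $15/16$, and
\begin{equation}\label{eq:mfm}
b_k(c)\ge\frac{15}{16k}\ \text{ for existing }c,\qquad \frac{r_q}{4k^2}\le b_k(\text{new})\le\frac{16}{15}(q+1)r_q .
\end{equation}
It follows that $\exp(-5h_m)/(4m^2)\le\beta_m\le\frac{16}{15}m\exp(-5h_m)$, and hence $h_m\le\gamma_m\le10h_m$.

Let $m\ge2$ be the least integer with $mh_m\ge\lambda$, and let the anchor consist of $n=2m$ singletons. Whenever there are exactly $m$ clusters, the smallest has $\lambda\psi n_c/k\le\lambda/m\le h_{m+1}$. By \eqref{eq:mfm}, a further cluster is then opened with probability at most $(16/15)^2k(m+1)^{-3}$. The sum over $m\le k<2m$ is at most $2m^2/(m+1)^3<1/3$.

With probability at least $2/3$, therefore, $\bpi$ has at most $m$ clusters and so at least $m$ wrong pairs. This gives $R_{2m}(\omega)\ge1/(3m)$, which suffices if $m=2$. If $m\ge3$, minimality of $m$ gives $1/(m-1)+h_{m-1}/\lambda\le2/(m-1)\le3/m$, and the claim follows. \qed

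\subsection{Proof of Theorem \ref{thm:general}}

For \textbf{part a)}, we use $\ell_k$ and \eqref{eq:gibbs}, which do not require exchangeability. Define the largest regret
\[
\xi=\max_{1\le k<n}\Big\{\ell_k(a_{k+1},c_{k+1})-\min_c\ell_k(a_{k+1},c)\Big\}.
\]
By \eqref{eq:gibbs} and a union bound, $\Pr(\xi>x)\le\exp(\gamma_n-\lambda x)$. Since $\gamma_n\ge\log2$, this gives $(\E\xi^2)^{1/2}\le C\gamma_n/\lambda$.

If $\psi>1$, a new cluster always has zero loss, so $g\,d(\bpi,\btau)\le\xi$. If $\psi<0$, opening a second cluster has regret at least $g$, and the same inequality holds. It remains to treat $0<\psi<1$.

Write $N_a(k)$ for the count $N_a$ after $k$ items, and let
\[
y_a=\min_{1\le k<n}\frac{\max\{N_a(k),1\}}k .
\]
Call $a$ \emph{safe} if $gy_a>\xi$. We claim that, at all times, the allocated items with a safe label $a$ form one cluster containing no other items. Indeed, a first violation would take one of three forms:
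\begin{itemize}
\item the first item with label $a$ joins an existing cluster, with regret at least $\psi/k$;
\item a later item with label $a$ avoids the cluster of $a$, with regret at least $(1-\psi)N_a(k)/k$;
\item an item with another label joins the cluster of $a$, which costs $\psi N_a(k)/k$ more than a new cluster.
\end{itemize}
In each case the regret is at least $gy_a>\xi$, which is impossible.

Items with safe labels thus incur no loss when allocated. For any other item, comparison with a new cluster gives $k\,\ell_k(a,c_{k+1})\le N_a(k)+k\xi$, where $a=a_{k+1}$. Sum over $k$ and divide by $\binom n2$. With $V_a=p_a/y_a$, this yields
\begin{equation}\label{eq:safe}
g\,d(\bpi,\bmu)\le\xi+\sum_{a\text{ not safe}}p_a^2\le\xi\Big(1+\frac1g\sum_ap_aV_a\Big).
\end{equation}

If $V_a>x$, then for some $j\ge1$ the time $k_j=\lceil xj/p_a\rceil$ is less than $n$ and $N_a(k_j)\le j$. The expectation of a convex function of a hypergeometric variable is at most that for the corresponding binomial variable \citep[Theorem~4]{hoeffding}. Hence $\E\exp\{-N_a(k_j)\}\le\exp(-xj/2)$, and for $x\ge4$,
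\[
\Pr(V_a>x)\le\sum_{j\ge1}\exp\{j(1-x/2)\}\le2\exp(1-x/2).
\]
So $\E V_a^2$ is bounded by an absolute constant. Applying Cauchy--Schwarz in \eqref{eq:safe} proves part a).

For \textbf{part b)}, note that both baselines give all existing clusters the same probability, say $1/M_k$. For the JLP, $M_k=q+\alpha$.

For the UP, $M_k=B(r+1,q)/B(r,q)$, where $r=n-k-1$ and $B(r,q)$ counts the ways to allocate $r$ more items when $q$ clusters exist \citep[Appendix~A]{dwj}. The last of $r+1$ items has at most $q+r+1$ options, so $M_k\le n$. A new cluster is at least as likely as an existing one, because $B(r,q+1)\ge B(r,q)$. Thus $\gamma_n=O(\log n)$ for both baselines, and the upper bound follows from part a).

If $\lambda\ge n^{1/4}$, the lower bound follows from Theorem~\ref{thm:lower}a), whose hypothesis holds because $20\lambda/\log\lambda\le80\lambda/\log n\le n$. Suppose that $\lambda<n^{1/4}$. Use the random anchor of Appendix~\ref{app:lower} with $K=\lceil16\lambda/\log n\rceil$. Then $\Gamma\le n^{1/4}$, and $K\le n/4$ for large $n$. We claim that, uniformly in $\lambda$ and in $n/4\le k\le n/2$,
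\begin{equation}\label{eq:many}
\Pr(M_k\ge n^{1/3})\to1 .
\end{equation}

For the UP, the recursion $B(r+1,q)=qB(r,q)+B(r,q+1)$ with $B(0,q)=1$ shows that $B(r,q)=\E(q+Y)^r$ for a Poisson$(1)$ variable $Y$. Lyapunov's moment inequality gives $M_k\ge B(r,q)^{1/r}\ge B(r,0)^{1/r}$. Placing $\lfloor r/2\rfloor$ items in distinct clusters and the others arbitrarily among them shows that $B(r,0)^{1/r}\ge\lfloor r/2\rfloor^{1/2}$. This proves \eqref{eq:many}.

For the JLP, as long as $q<n^{1/3}$, each item opens a cluster with conditional probability at least $\frac34\alpha/(\alpha+n^{7/12})$. Comparison with a binomial variable whose mean has order $n^{5/12}$ proves \eqref{eq:many} in this case too.

After multiplication by $M_k$, the normalizing constant in \eqref{eq:rule} is at least
\[
M_k-q+\sum_{c=1}^q\exp(-\lambda\psi n_c/k)\ge M_k-\lambda .
\]
On the event in \eqref{eq:many} and for large $n$, an item with a light label $a$ therefore joins any given existing cluster with probability at most $\Gamma/(M_k-\lambda)\le1/2$. In expectation it is separated from at least $N_a/2$ earlier items with the same label. By \eqref{eq:light} and \eqref{eq:many}, each step with $n/4\le k\le n/2$ creates at least $k/(8K)$ wrong pairs in expectation. Hence $R_n(\omega)$ is at least a constant multiple of $1/K$, and $1/K\ge\min(1,\log n/\lambda)/17$. \qed

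\subsection{Proof of Theorem \ref{thm:exact}}

Call an anchor a \emph{matching} if it consists of $\lfloor n/2\rfloor$ pairs and at most one singleton.

For \textbf{part a)}, let $\bmu$ be a uniformly random matching. There are at least $\lfloor n/2\rfloor!$ matchings. Let $S$ be the sum of $1/k$ over those $k$ for which the partner of $\sigma_{k+1}$ is among the first $k$ items. This event has probability at most $k/(n-1)$, so $\E S\le1$.

Given $\bsig$, let $p_*$ be the partition distribution generated by the rule $P_*$. It does not depend on $\bmu$, and \eqref{eq:tilt} gives $\Pr(\bpi=\bmu\mid\bmu,\bsig)\le\exp(\lambda S)\,p_*(\bmu)$. Averaging over $\bmu$ and $\bsig$, for any $x>0$,
\[
\min_{\bmu}\Pr(\bpi=\bmu)\le\frac1x+\frac{\exp(\lambda x)}{\lfloor n/2\rfloor!}.
\]
Both terms tend to zero for $x=(n\log n)/(4\lambda)$.

For \textbf{part b)}, fix $\bsig$. Let $o_k$ be the odds of a wrong allocation of item $k+1$, given that the first $k$ items agree with $\bmu$. Then
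\[
1-\sum_ko_k\le\Pr(\bpi=\bmu\mid\bsig)=\prod_k(1+o_k)^{-1}\le\Big(1+\sum_ko_k\Big)^{-1}.
\]

Put $x=n^{-\kappa}$, so that $\exp(-\lambda/k)\le x$. For large $n$ we have $x^\psi\le1/2$, and a wrong existing cluster of size $j$ has weight at most $jx^{\psi j}\le x^\psi$. Therefore
\[
o_k\le\frac{qx^\psi}{\alpha+\delta q}\qquad\text{or}\qquad o_k\le\frac{x^{1-\psi}(\alpha+\delta q+qx^\psi)}{1-\delta},
\]
according to whether the label $a_{k+1}$ is new or has appeared before. Uniformly in $\bmu$ and $\bsig$, the sum $\sum_ko_k$ is $O(n^2x^\psi+nx^{1-\psi})$ if $\delta=0$, and $O(nx^\psi+n^2x^{1-\psi})$ if $\delta>0$. It tends to zero when $\kappa>\kappa^*$.

Now let $\kappa<\kappa^*$. Choose $\epsilon\in(0,1)$ with $\kappa/(1-\epsilon)<\kappa^*$, and put $y=n^{-\kappa/(1-\epsilon)}$. For the last $\lfloor\epsilon n\rfloor$ items, $\exp(-\lambda/k)\ge y$.

If the anchor consists of singletons, each of these items has $o_k\ge k(1-\delta)y^\psi/(\alpha+\delta k)$. So $\sum_ko_k$ is at least a constant multiple of $n^2y^\psi$ if $\delta=0$, and of $ny^\psi$ if $\delta>0$.

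If the anchor is a matching, at least $(\lfloor\epsilon n\rfloor-1)/2$ of these items arrive after their partners. Each such item has $o_k\ge(\alpha+\delta k/2)y^{1-\psi}$. So $\sum_ko_k$ is at least a constant multiple of $ny^{1-\psi}$ if $\delta=0$, and of $n^2y^{1-\psi}$ if $\delta>0$.

By the choice of $\epsilon$, the sum diverges uniformly in $\bsig$ for at least one of the two anchors. \qed

\end{document}
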